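\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{Exact conditions for the anti-Unruh effect beyond small acceleration and small mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the excitation probability of a uniformly accelerated detector with Gaussian switching, coupled to a massive scalar field, decreases with acceleration somewhere if and only if spacetime is (1+1)-dimensional. In 2+1 and more dimensions it is strictly increasing for every mass, energy gap, switching time and acceleration. This extends to other smooth switching functions and to composite and interacting scalar fields. In 1+1 dimensions we obtain the small-mass condition for the anti-Unruh effect at arbitrary acceleration and for general switching. For Gaussian switching it says that the product of gap and switching time lies below a threshold, which rises monotonically with acceleration from the known value $1/\sqrt2$ to $0.9241\ldots$. For arbitrary mass we determine the condition at small acceleration and show that the effect always occurs at large acceleration.
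\end{abstract}

\section{Introduction}

A detector with uniform acceleration $a$ responds to the Minkowski vacuum as to a bath at temperature $a/2\pi$~\cite{Fulling,Davies,Unruh,Takagi,Crispino}. One therefore expects its excitation probability $P$ to grow with $a$. Brenna, Mann and Mart\'in-Mart\'inez~\cite{Brenna} found that in 1+1 dimensions it can fall instead, and left the extension to 3+1 dimensions open. Garay, Mart\'in-Mart\'inez and de Ram\'on~\cite{Garay} showed that for a massive field this anti-Unruh effect survives arbitrarily long interaction times. It has since been studied in connection with entanglement~\cite{Li,Zhou} and black holes~\cite{Henderson}.

Analytic conditions were obtained by Wu, Yang and Shi~\cite{WYS}, at order $a^2$ and for small field mass $m$. For a detector with gap $\Omega$ and Gaussian switching of width $\sigma$, they found the effect in 1+1 dimensions when $\Omega\sigma<1/\sqrt2$, and no effect in 3+1 dimensions. They also treated square wave switching in 1+1 dimensions. The absence of the effect at order $a^2$ was extended to higher dimensions in~\cite{YZC}.

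Beyond this order, massless fields can be treated through their elementary spectra~\cite{Takagi}; see~\cite{WTS1,WTS2} for 3+1 and~\cite{Han} for 2+1 dimensions. For massive fields the indications conflict. The necessary condition for the effect given in~\cite{Garay} can be met in 3+1 dimensions, and the numerical study~\cite{YZ} reports the effect in dimensions above two, in contrast with the trend noted in~\cite{WTS2,YZC}. The difficulty is that the spectrum of a massive field along the accelerated worldline oscillates with $a$.

In this paper we settle the question for the excitation probability, without expanding in $a$ or $m$. For Gaussian switching and $m>0$ we prove that $\partial_aP>0$ in every spacetime dimension $D\geq3$, whereas for $D=2$ one always has $\partial_aP<0$ at large $a$. We also remove the restriction to small acceleration from both (1+1)-dimensional conditions of~\cite{WYS}, and, separately, the restriction to small mass from the Gaussian one.

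Section~\ref{sec:model} fixes the model, Section~\ref{sec:results} states and discusses the results, and Section~\ref{sec:conclusion} concludes. The proofs are in the Appendix.

\section{Model}\label{sec:model}

A pointlike two-level detector with gap $\Omega\geq0$ moves with proper acceleration $a>0$ in $D$-dimensional Minkowski spacetime. It couples to a real scalar field $\varphi$ of mass $m$ through
\begin{equation}
H_I=\lambda\chi(\tau)\left(e^{i\Omega\tau}\sigma^++e^{-i\Omega\tau}\sigma^-\right)\varphi(\mathsf x(\tau)),
\end{equation}
where $\tau$ is proper time and $\chi$ is a real switching function. The detector starts in its ground state and the field in the vacuum. The switching enters only through its autocorrelation and its power spectrum,
\begin{equation}
C(s)=\int d\tau\,\chi(\tau+s)\chi(\tau),\qquad
g(\omega)=\int ds\,C(s)e^{-i\omega s}=\left|\int d\tau\,\chi(\tau)e^{-i\omega\tau}\right|^2 ,
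\end{equation}
both of which are even. Integrals without limits run over the real line. At leading order in $\lambda$, and in units of $\lambda^2$, the excitation probability is~\cite{Garay}
\begin{equation}\label{P}
P_D=\int ds\,C(s)e^{-i\Omega s}W_D(s)=\frac1{2\pi}\int d\omega\,g(\omega-\Omega)R_D(\omega).
\end{equation}
Here $W_D(s)$ is the Wightman function at proper-time separation $s$, and $R_D(\omega)=\int ds\,e^{-i\omega s}W_D(s)\geq0$ is the long-time transition rate. Positive $\omega$ describes excitation and negative $\omega$ de-excitation. We say that the anti-Unruh effect occurs when $\partial_aP_D<0$; this is the weak effect of~\cite{Garay}.

In terms of the geodesic separation $r=(2/a)\sinh(as/2)$, with $s\to s-i0$ understood,
\begin{equation}\label{W}
W_2=\frac{K_0(imr)}{2\pi},\qquad W_3=\frac{e^{-imr}}{4\pi ir}.
\end{equation}
The corresponding rates are
\begin{align}
R_2(\omega)&=\frac{e^{-\pi\omega/a}}{\pi a}K_{i\omega/a}(m/a)^2,\label{R2}\\
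R_3(\omega)&=\frac{e^{-\pi n/2}}{2\pi}\int_0^\infty dv\,\frac{\cos nv}{\cosh v}\,e^{-z\cosh v},
\qquad n=\frac{2\omega}a,\quad z=\frac{2m}a.\label{R3}
\end{align}
The first is standard~\cite{Takagi,Garay}, and the second follows from Eq.~(\ref{W}) on the shifted contour $s=(2v-i\pi)/a$. Momenta transverse to the motion enter the mode sum only through the energy. Hence for $D\geq4$
\begin{equation}\label{lift}
P_D\big|_m=\int\frac{d^{D-3}k}{(2\pi)^{D-3}}\,P_3\big|_{\sqrt{m^2+k^2}},
\end{equation}
and the same relation holds for $R_D$.

The normalization of $\chi$ does not affect any sign. For Gaussian switching we take
\begin{equation}\label{gauss}
\chi=e^{-\tau^2/2\sigma^2},\qquad C=\sqrt\pi\,\sigma e^{-s^2/4\sigma^2},\qquad g=2\pi\sigma^2e^{-\sigma^2\omega^2}.
\end{equation}
For the square wave, $\chi=1$ on $|\tau|<\sigma$ and $\chi=0$ elsewhere, so that $C=\max(2\sigma-|s|,0)$ and $g=4\sin^2(\sigma\omega)/\omega^2$. We write
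\begin{equation}
x=\Omega\sigma,\qquad \alpha=a\sigma,\qquad \mu=m\sigma,\qquad \ell(u)=u\coth u-1 .
\end{equation}

\section{Results}\label{sec:results}

\subsection{(1+1)-dimensional spacetime}

Although $P_2$ has an infrared divergence as $m\to0$, its derivative in $a$ has a finite limit, which can be found for a general switching function.

\begin{theorem}\label{th:general}
Let $\chi$ be bounded, with $\int|\chi|e^{c|\tau|}d\tau<\infty$ for all $c$. For every $a>0$ the limit $\Delta=\lim_{m\to0}\partial_aP_2$ exists, and
\begin{align}
\Delta&=-\frac1{2\pi a}\int ds\,C(s)\cos(\Omega s)\,\ell(as/2)\label{Dtime}\\
&=\frac1{4a^2}\int_0^\infty d\omega\,\frac{g(\Omega+\omega)+g(\Omega-\omega)-2g(\Omega)}{\sinh^2(\pi\omega/a)}.\label{Dfreq}
\end{align}
For every $m>0$,
\begin{equation}\label{err}
|\partial_aP_2-\Delta|\leq\frac{m^{3/2}}{3\sqrt{2\pi}\,a}\int ds\,|C(s)|\,\ell(as/2)\,|r|^{3/2}.
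\end{equation}
\end{theorem}

Thus for all sufficiently small masses the effect is present if $\Delta<0$ and absent if $\Delta>0$.

Equation~(\ref{Dfreq}) also exhibits the mechanism. The first two terms come from the growth with $a$ of the Planckian rate $1/[\omega(e^{2\pi\omega/a}-1)]$ at $\omega\neq0$. Since $\partial_aW_2$ vanishes at $s=0$, acceleration does not change the total spectral weight. The weight gained at nonzero frequency is taken from the infrared peak at $\omega=0$, which gives the third term. The probability falls when the detector is more sensitive to this peak than to the frequencies that receive its weight.

Two consequences hold at every acceleration. First, $\Delta>0$ at every zero of $g$. Second, if $\chi\geq0$ then $g$ has its maximum at the origin, so $\Delta<0$ for all sufficiently small gaps. As $a\to0$, Eq.~(\ref{Dtime}) gives $\Delta/a\to g''(\Omega)/24\pi$. The two conditions of~\cite{WYS} are the inequality $g''(\Omega)<0$ for the Gaussian and for the square wave.

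\subsubsection{Gaussian switching function}

Let $x_\infty=0.9241\ldots$ be the point at which Dawson's integral $e^{-x^2}\int_0^xe^{t^2}dt$ is maximal. It is the positive root of $2x\int_0^xe^{t^2}dt=e^{x^2}$.

\begin{theorem}\label{th:threshold}
For each $\alpha>0$ the equation
\begin{equation}\label{J}
J(x,\alpha)\equiv\int_0^\infty dt\,\frac{e^{-t^2}\cosh(2xt)-1}{\sinh^2(\pi t/\alpha)}=0
\end{equation}
has exactly one root $x_c(\alpha)\geq0$. For Gaussian switching, $\Delta$ has the sign of $x-x_c(\alpha)$. The small-mass condition for the anti-Unruh effect is therefore
\begin{equation}
\Omega\sigma<x_c(a\sigma).
\end{equation}
The function $x_c$ is continuous and strictly increasing, with $x_c(0^+)=1/\sqrt2$ and $x_c(\infty)=x_\infty$.
\end{theorem}

The small-mass limit thus has three regimes. For $\Omega\sigma\leq1/\sqrt2$ the probability falls at every acceleration, and for $\Omega\sigma\geq x_\infty$ it rises at every acceleration. For $1/\sqrt2<\Omega\sigma<x_\infty$ it rises to a single maximum and then falls. The anti-Unruh effect in this last regime is invisible at order $a^2$.

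We next let the mass be arbitrary.

\begin{theorem}\label{th:mass}
Take Gaussian switching and any $m>0$, $\sigma>0$, $\Omega\geq0$.

(a) The equation
\begin{equation}\label{h}
h(y)\equiv\int_0^\infty dt\,\frac{t+\mu}{\sqrt{t(t+2\mu)}}\left[8(t+y)^3-12(t+y)\right]e^{-(t+y)^2}=0
\end{equation}
has exactly one root $y_c(\mu)\geq0$, and $1/\sqrt2<y_c(\mu)<\sqrt{3/2}$. The limit of $a^{-1}\partial_aP_2$ as $a\to0$ has the sign of $(\Omega+m)\sigma-y_c(\mu)$. The small-acceleration condition for the anti-Unruh effect is therefore
\begin{equation}
(\Omega+m)\sigma<y_c(m\sigma).
\end{equation}

(b) The effect occurs at all sufficiently large accelerations. More precisely,
\begin{equation}\label{large}
\partial_aP_2\sim-\frac{\sigma}{\sqrt\pi}\,\frac{\log^2(a/m)}{a^2}\qquad(a\to\infty).
\end{equation}
\end{theorem}

In particular, when $m\sigma\geq\sqrt{3/2}$ no choice of gap gives the effect at order $a^2$. Part (b) is compatible with Theorem~\ref{th:threshold}, in which $m\to0$ at fixed $a$: the limits $m\to0$ and $a\to\infty$ do not commute.

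\subsubsection{Square wave switching function}

By Eq.~(\ref{Dtime}), $\Delta=-(4\sigma^2/\pi a)I$, and the small-mass condition at arbitrary acceleration is
\begin{equation}\label{square}
I\equiv\int_0^1dt\,(1-t)\,\ell(\alpha t)\cos(2xt)>0 .
\end{equation}
By the remarks after Theorem~\ref{th:general}, for every $\alpha$ this holds near $x=0$ and fails at $x=\pi,2\pi,\ldots$. Integration by parts at fixed $\alpha$ gives
\begin{equation}
I=-\frac{\ell(\alpha)\cos2x}{4x^2}+O(x^{-3}).
\end{equation}
So at every acceleration there are infinitely many windows of the gap in which the effect occurs. As $\alpha\to0$ we may use $\ell(u)\sim u^2/3$ and recover the condition $(2x^2-3)\cos2x-4x\sin2x+3<0$ of~\cite{WYS}. As $\alpha\to\infty$ we may use $\ell(u)\sim u$, and the condition becomes
\begin{equation}
\lim_{\alpha\to\infty}\frac I\alpha=\frac{\cos x\,(\sin x-x\cos x)}{2x^3}>0 .
\end{equation}

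\subsection{(2+1)-, (3+1)- and higher-dimensional spacetimes}

Our main result is that one transverse dimension removes the effect for all values of the parameters.

\begin{theorem}\label{th:main}
Let $D\geq3$, $m\geq0$ and $\Omega\geq0$, and take Gaussian switching of any width $\sigma>0$. Then for every $a>0$,
\begin{equation}
\partial_aP_D>0\qquad\text{and}\qquad\partial_aR_D(\Omega)>0 .
\end{equation}
The only exception is $D=3$, $m=\Omega=0$, where both derivatives vanish.
\end{theorem}

Together with Theorem~\ref{th:mass}(b), this gives an exact condition on the dimension. For any $m>0$, $\Omega\geq0$ and $\sigma>0$, a Gaussian-switched detector shows the anti-Unruh effect at some acceleration if and only if $D=2$. The decrease reported in higher dimensions in~\cite{YZ} therefore cannot be a property of the excitation probability (\ref{P}) with Gaussian switching, or of the long-time excitation rate.

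The first inequality of Theorem~\ref{th:main} does not follow from the second alone. Equation~(\ref{P}) also samples negative frequencies, where $\partial_aR_D$ can be negative. The theorem shows that these are the only frequencies at which the necessary condition of~\cite{Garay} can hold for $D\geq3$, and that they never outweigh the rest.

Since no restriction is placed on $m$ or $\sigma$, we can superpose both.

\begin{corollary}
Let $D\geq3$ and $\Omega>0$. Suppose that $g(\omega)=\int_{(0,\infty)}e^{-t\omega^2}d\eta(t)$, and that the detector couples to a scalar operator whose two-point function is $\int W_D|_m\,d\varrho(m^2)$ up to a constant, where $\eta$ and $\varrho$ are nonzero positive measures. Then the excitation probability is strictly increasing in $a$ wherever it is finite.
\end{corollary}

Indeed, by Eq.~(\ref{P}) and Tonelli's theorem, the probability is a positive superposition of those in Theorem~\ref{th:main}, plus a term independent of $a$.

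The hypothesis on the operator is the K\"all\'en--Lehmann representation~\cite{KL}. It covers interacting scalar fields in a Poincar\'e-invariant vacuum, as well as the couplings to ${:}\varphi^2{:}$ and ${:}\bar\Psi\Psi{:}$. For these couplings, monotonicity was observed numerically at zero mass~\cite{WTS2}. The hypothesis on $g$ says that it is a completely monotone function of $\omega^2$ (see Appendix~\ref{app:zero}). It holds for $\chi=(1+\tau^2/\sigma^2)^{-1}$, $e^{-|\tau|/\sigma}$ and $\operatorname{sech}(\tau/\sigma)$, whose spectra are proportional to
\begin{equation}
e^{-2\sigma|\omega|},\qquad(1+\sigma^2\omega^2)^{-2},\qquad\prod_{j\geq1}\Big(1+\frac{\sigma^2\omega^2}{(2j-1)^2}\Big)^{-2}.
\end{equation}

Some hypothesis on the switching is needed. From Eq.~(\ref{W}), $a^{-1}\partial_aW_3\to e^{-ims}(is-ms^2)/48\pi$ as $a\to0$, uniformly for bounded $s$. For the square wave this gives
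\begin{equation}
\lim_{a\to0}\frac{\partial_aP_3}{a}=\frac{m\,g''(\Omega+m)-g'(\Omega+m)}{48\pi}.
\end{equation}
This is negative when $m>0$ and $\Omega+m$ is a secondary maximum of $g$, where $g'=0$ and $g''=-2\sigma^2g<0$. So square wave switching does produce the effect in 2+1 dimensions.

\section{Conclusion}\label{sec:conclusion}

With Gaussian switching, the anti-Unruh effect in the excitation probability is confined to 1+1 dimensions, whatever the mass, gap, switching time and acceleration. In 1+1 dimensions and at small mass, it is caused by the transfer of spectral weight out of the infrared peak. Equation~(\ref{Dfreq}) decides when this transfer lowers the probability, and for Gaussian switching it gives the single curve $\Omega\sigma=x_c(a\sigma)$.

Our results are at leading order in the coupling, and do not address the strong effect of~\cite{Garay}, which is defined through an effective temperature. We have not determined the boundary of the effect in 1+1 dimensions when $m\sigma$ and $a\sigma$ both take intermediate values.

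\appendix

\section{Derivation of the results}

\subsection{The case of $D=1+1$}

\subsubsection{The small-mass limit}

We prove Theorem~\ref{th:general}. Since $\partial_ar=r\,\ell(as/2)/a$, Eq.~(\ref{W}) gives
\begin{equation}\label{dW2}
\partial_aW_2=-\frac{\ell(as/2)}{2\pi a}\;imr\,K_1(imr).
\end{equation}
We have $\xi K_1(\xi)\to1$ as $\xi\to0$ and $(\xi K_1)'=-\xi K_0$. The bound $J_0(t)^2+Y_0(t)^2\leq2/\pi t$ for $t>0$~\cite[\S13.74]{Watson} is equivalent to $|K_0(\pm it)|\leq\sqrt{\pi/2t}$. Therefore
\begin{equation}\label{Kbound}
|imrK_1(imr)-1|\leq\int_0^{m|r|}\sqrt{\frac{\pi t}2}\,dt=\frac{\sqrt{2\pi}}3(m|r|)^{3/2}.
\end{equation}
As $|r|\leq|s|e^{a|s|/2}$ and $C$ is integrable against every exponential, we may differentiate Eq.~(\ref{P}) under the integral. This gives Eqs.~(\ref{Dtime}) and (\ref{err}).

With $\beta_j=2\pi j/a$, the partial fraction expansion of $\coth$ reads
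\begin{equation}
\ell(as/2)=\sum_{j\geq1}\frac{2s^2}{s^2+\beta_j^2}
=\sum_{j\geq1}2\beta_j\int_0^\infty d\omega\,e^{-\beta_j\omega}(1-\cos\omega s)
=\frac\pi a\int_0^\infty d\omega\,\frac{1-\cos\omega s}{\sinh^2(\pi\omega/a)}.
\end{equation}
Inserting this in Eq.~(\ref{Dtime}) and using Fubini's theorem gives Eq.~(\ref{Dfreq}).\qed

\subsubsection{The Gaussian threshold}

We prove Theorem~\ref{th:threshold}. Equations~(\ref{gauss}) and (\ref{Dfreq}) give $\Delta=(\pi\sigma/a^2)e^{-x^2}J(x,\alpha)$. Let $N(t)=e^{-t^2}\cosh(2xt)-1$ be the numerator in Eq.~(\ref{J}). It is strictly increasing and unbounded in $x\geq0$, and hence so is $J$. The function $t^{-2}\log\cosh(2xt)$ decreases strictly from $2x^2$ to $0$ when $x>0$, because $\tanh u/u$ is decreasing. Consequently $N<0$ for all $t>0$ if $x\leq1/\sqrt2$. If $x>1/\sqrt2$, then $N$ is positive on an interval $(0,t_0)$ and negative beyond it. Thus $J$ has a unique root, and $x_c(\alpha)>1/\sqrt2$. The root is continuous in $\alpha$ because $J$ is continuous and strictly monotone in $x$.

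Let $\alpha'>\alpha$ and $x=x_c(\alpha)$. The ratio $\kappa(t)=\sinh^2(\pi t/\alpha)/\sinh^2(\pi t/\alpha')$ is strictly increasing, since its logarithmic derivative is $2[\ell(\pi t/\alpha)-\ell(\pi t/\alpha')]/t>0$. Using $J(x,\alpha)=0$, we get
\begin{equation}
J(x,\alpha')=\int_0^\infty dt\,\frac{N(t)\,[\kappa(t)-\kappa(t_0)]}{\sinh^2(\pi t/\alpha)}<0 ,
\end{equation}
so $x_c(\alpha')>x_c(\alpha)$.

Finally, $|N|\leq\text{const}\cdot\min(t^2,1)$ at fixed $x$, and dominated convergence gives
\begin{equation}
\lim_{\alpha\to0}\frac{J}{\alpha^3}=\frac{2x^2-1}{6\pi},\qquad
\lim_{\alpha\to\infty}\frac{\pi^2J}{\alpha^2}=\int_0^\infty\frac{N\,dt}{t^2}=\sqrt\pi\left(2x\int_0^xe^{t^2}dt-e^{x^2}\right).
\end{equation}
The last equality holds because both sides are even in $x$, equal $-\sqrt\pi$ at $x=0$, and have second derivative $2\sqrt\pi e^{x^2}$. The two limits are strictly increasing in $x\geq0$ and vanish at $1/\sqrt2$ and $x_\infty$ respectively. These are therefore the limits of $x_c$.\qed

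\subsubsection{Arbitrary mass}

We prove Theorem~\ref{th:mass}, starting with part (a). Let $W^{\rm in}(s)=\int_0^\infty dk\,e^{-iEs}/2\pi E$, with $E=\sqrt{k^2+m^2}$, be the inertial Wightman function. By Eq.~(\ref{dW2}), $a^{-1}\partial_aW_2\to s^3\partial_sW^{\rm in}/12$ as $a\to0$. Equation~(\ref{Kbound}) and $\ell(u)\leq u^2/3$ allow dominated convergence, so
\begin{equation}
\lim_{a\to0}\frac{\partial_aP_2}a=-\frac1{24\pi}\int_0^\infty dk\,g'''(\Omega+E)=\frac{\sigma^4}{12}\,h\big((\Omega+m)\sigma\big).
\end{equation}
In the last step we put $t=\sigma(E-m)$.

Write $h(y)=-\int_0^\infty\rho(t)G'''(t+y)\,dt$ for all real $y$, where $G(t)=e^{-t^2}$ and
\begin{equation}
\rho(t)=\frac{t+\mu}{\sqrt{t(t+2\mu)}}=\sum_{j\geq0}\binom{2j}j\left(\frac{\mu}{2(t+\mu)}\right)^{2j}.
\end{equation}
The series shows that $\rho'<0$, $\rho'''<0$ and $\rho(\infty)=1$. One integration by parts gives
\begin{equation}\label{hparts}
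h(y)=G''(y)+\int_0^\infty dt\,|\rho'(t)|\left[G''(y)-G''(y+t)\right].
\end{equation}
The even function $G''(t)=(4t^2-2)e^{-t^2}$ increases on $[0,\sqrt{3/2}]$, vanishes at $1/\sqrt2$, and decreases to zero after its global maximum at $\sqrt{3/2}$. Equation~(\ref{hparts}) therefore gives $h<0$ on $[0,1/\sqrt2]$. It gives $h>0$ for $y\geq\sqrt{3/2}$ and at $y=-\sqrt{3/2}$.

To count the zeros, note that $e^{y^2}h(y)=-\int_0^\infty\rho\,\partial_t^3e^{-t^2-2ty}\,dt$. Hence
\begin{equation}
\frac{d^3}{dy^3}\left[e^{y^2}h(y)\right]=8\int_0^\infty dt\,\rho\,\partial_t^3\left(t^3e^{-t^2-2ty}\right)=-8\int_0^\infty dt\,\rho'''\,t^3e^{-t^2-2ty}>0 ,
\end{equation}
where the boundary terms at $t=0$ are $O(t^{1/2})$ and vanish. By Rolle's theorem, $h$ has at most three real zeros, counted with multiplicity. At least one is negative, and an odd number lie in $(1/\sqrt2,\sqrt{3/2})$. That interval therefore contains exactly one, which proves (a).

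For part (b), put $\nu=\omega/a$, $\xi=m/a$, $L=\log(a/m)$ and $K=K_{i\nu}(\xi)=\int_0^\infty e^{-\xi\cosh v}\cos(\nu v)\,dv$. As $a\to\infty$, uniformly in $\nu$,
\begin{equation}
|K|\leq K_0(\xi)=L+O(1),\quad|\xi\partial_\xi K|\leq\xi K_1(\xi)\leq1,\quad|\partial_\nu K|\leq\int_0^\infty ve^{-\xi\cosh v}dv=O(L^2).
\end{equation}
In particular $K/L\to1$ at fixed $\omega$. From Eq.~(\ref{R2}),
\begin{equation}
-\pi a^2\partial_aR_2=e^{-\pi\nu}\left[(1-\pi\nu)K^2+2K(\nu\partial_\nu+\xi\partial_\xi)K\right].
\end{equation}
After division by $L^2$, the right side tends to $1$ at fixed $\omega$. For $a\geq2m$ it is bounded by a constant times $(1+|\omega|)e^{\pi|\omega|/2m}$. Dominated convergence in Eq.~(\ref{P}), together with $\int g\,d\omega/2\pi=\sqrt\pi\sigma$, gives Eq.~(\ref{large}).\qed

\subsection{The case of $D\geq2+1$}

By Eq.~(\ref{lift}) the essential case is $D=3$. We first treat Gaussian switching at zero gap, then the rate at nonnegative frequency, and finally show that these two cases imply the general one.

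Put $f(\omega)=\partial_aR_3(\omega)$. Differentiating Eq.~(\ref{R3}) with $a\partial_a=-n\partial_n-z\partial_z$ gives
\begin{equation}\label{dom}
|af(\omega)|\leq\text{const}\cdot(1+|n|)\,e^{\pi|n|/2-z/2}.
\end{equation}
This bound justifies differentiating under the $\omega$ and $k$ integrals in Eqs.~(\ref{P}) and (\ref{lift}), as well as the exchange of integrals in Appendix~\ref{app:end}.

\subsubsection{Gaussian switching at zero gap}\label{app:zero}

A function $U$ on $(0,\infty)$ is completely monotone if $(-1)^jU^{(j)}\geq0$ for all $j\geq0$. We use three standard facts~\cite[\S XIII.4]{Feller}. Products of such functions are completely monotone. So is $e^{-V}$, if $V\geq0$ and $V'$ is completely monotone. By Bernstein's theorem, the completely monotone functions are exactly the Laplace transforms of positive measures on $[0,\infty)$.

\begin{lemma}\label{lem:zero}
For Gaussian switching with $\Omega=0$ and $m>0$, one has $\partial_aP_3>0$.
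\end{lemma}

\begin{proof}
The even part of $W_3$ is $\delta(s)/4-\sin(mr)/4\pi r$, so
\begin{equation}
P_3=\frac{C(0)}4-\frac1{2\pi}\int_0^\infty ds\,C(s)\frac{\sin mr}r .
\end{equation}
Let $b=a/2$. We differentiate at fixed $s$, using $a\partial_ar=s\cosh bs-r$, and then change variable to $r$, using $dr=\cosh(bs)\,ds$:
\begin{equation}\label{dP3}
a\partial_aP_3=\frac1{2\pi}\int_0^\infty dr\,C(s)\left(s-\frac{\tanh bs}b\right)\frac{\sin mr-mr\cos mr}{r^2}.
\end{equation}
As a function of $r$, $s=b^{-1}\operatorname{arcsinh}(br)$ satisfies
\begin{equation}
s-\frac{\tanh bs}b=b^2r^3\int_0^1\frac{t^2\,dt}{(1+b^2t^2r^2)^{3/2}},\qquad
\frac{d(s^2)}{d(r^2)}=\frac1{\sqrt{1+b^2r^2}}\int_0^1\frac{dt}{\sqrt{1+b^2t^2r^2}}.
\end{equation}
The first integral and the whole of the second expression are completely monotone in $r^2$. Hence $C=\sqrt\pi\sigma e^{-s^2/4\sigma^2}$ is completely monotone in $r^2$, and Bernstein's theorem gives
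\begin{equation}\label{bern}
C(s)\left(s-\frac{\tanh bs}b\right)=r^3\int e^{-tr^2}d\zeta(t)
\end{equation}
with a nonzero positive measure $\zeta$. The left side decays faster than any power of $r$. So $\zeta$ has no atom at $t=0$, and Fubini's theorem applies when Eq.~(\ref{bern}) is inserted in Eq.~(\ref{dP3}). The lemma now follows from
\begin{equation*}
\int_0^\infty dr\,r(\sin mr-mr\cos mr)\,e^{-tr^2}=\frac{\sqrt\pi\,m^3}{8t^{5/2}}\,e^{-m^2/4t}>0 .\qedhere
\end{equation*}
\end{proof}

\subsubsection{The excitation rate}

\begin{lemma}\label{lem:rate}
For $m>0$ and $\omega\geq0$, one has $f(\omega)>0$.
\end{lemma}

\begin{proof}
Here $n\geq0$ and $z>0$. Let $\Phi(w)=nw+z\sin w$. Setting $w=\pi/2+iv$ in Eq.~(\ref{R3}), and using $a\partial_a\Phi=-\Phi$, we find
\begin{equation}\label{contour}
2\pi R_3=\operatorname{Im}\int e^{-\Phi}\frac{dw}{\sin w},\qquad
2\pi af=\operatorname{Im}\int\Phi\,e^{-\Phi}\frac{dw}{\sin w}.
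\end{equation}
The path runs from $\pi/2$ to $\pi/2+i\infty$. It may equally start at any point of $(0,\pi)$, because the integrands are real there. Write $w=p+iq$. Since $dw/\sin w=d\log\tan(w/2)$ and $\tan(w/2)=(\sin p+i\sinh q)/(\cos p+\cosh q)$, we have
\begin{equation}
\operatorname{Im}\frac{dw}{\sin w}=-d\theta,\qquad\theta=\arctan\frac{\sin p}{\sinh q}.
\end{equation}

The phase $\Phi$ is real on the curve
\begin{equation}
\Gamma:\qquad\cos p=-\frac nz\,\frac q{\sinh q},\qquad\frac\pi2\leq p\leq\pi .
\end{equation}
For $z>n$ this is the usual steepest descent path for $K_{in}(z)$~\cite{Temme}. As $q\to\infty$ on $\Gamma$ we have $p\to\pi/2$, and the integrands decay doubly exponentially, so the path may be moved onto $\Gamma$. On $\Gamma$,
\begin{equation}\label{theta}
\tan^2\theta=A(q)+\left(1-\frac{n^2}{z^2}\right)\frac{q^2}{\sinh^4q},\qquad A(q)=\frac{\sinh^2q-q^2}{\sinh^4q}.
\end{equation}
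The function $A$ decreases strictly from $1/3$ to $0$. This is equivalent to the hyperbolic Wilker inequality~\cite{Zhu}, and follows from
\begin{align}
-\tfrac12A'(q)\sinh^5q&=\sinh^2q\cosh q+q\sinh q-2q^2\cosh q\nonumber\\
&=\sum_{j\geq3}\left(\frac{9^j-1}4-8j^2+6j\right)\frac{q^{2j}}{(2j)!}>0 .
\end{align}

\emph{The case $z>n$.} The curve $\Gamma$ starts at a point of $(0,\pi)$. Both terms in Eq.~(\ref{theta}) decrease with $q$, so $\theta$ decreases strictly. Moreover $\Phi=np+z\sin p\cosh q>0$. Hence
\begin{equation}
2\pi af=-\int_\Gamma\Phi e^{-\Phi}d\theta>0 .
\end{equation}

\emph{The case $z<n$.} Let $\psi(q)=nq-z\sinh q$, and let $q_1$ be its positive zero. Now $\Gamma$ starts at $\pi+iq_1$. We reach this point along a small quarter circle from $\pi-\epsilon$ to $\pi+i\epsilon$, followed by the vertical segment $w=\pi+iq$. Put $u=\Phi-\pi n$, so that
\begin{equation}\label{ST}
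2\pi a\,e^{\pi n}f=\pi nS+T,\qquad S=\operatorname{Im}\int e^{-u}\frac{dw}{\sin w},\qquad T=\operatorname{Im}\int ue^{-u}\frac{dw}{\sin w}.
\end{equation}
As $\epsilon\to0$, the quarter circle contributes $\pi/2$ to $S$ and nothing to $T$. On the segment, $u=i\psi$ and $dw/\sin w=-dq/\sinh q$. Along $\Gamma$, $u$ increases from $0$ to $\infty$, because $\Phi'\neq0$ for $0<p<\pi$, $q>0$. The angle $\theta$ vanishes at both ends of $\Gamma$. Integrating by parts along $\Gamma$, we obtain
\begin{align}
S&=\frac\pi2+\int_0^{q_1}\frac{\sin\psi}{\sinh q}\,dq-\int_0^\infty\theta\,e^{-u}\,du,\label{S}\\
T&=-\int_0^{q_1}\frac{\psi\cos\psi}{\sinh q}\,dq+\int_0^\infty\theta\,(1-u)e^{-u}\,du.\label{T}
\end{align}

Since $0\leq\psi\leq nq$ and $\int_0^\infty q\,dq/\sinh q=\pi^2/4$, the first term of $T$ is at least $-\pi^2n/4$. On $\Gamma$,
\begin{equation}
u=z\sin p\cosh q-n(\pi-p)\leq z(\cosh q-1),\qquad0\leq\theta\leq\frac1{\sinh q},
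\end{equation}
where we used $n(\pi-p)\geq z\sin p$. Thus $u\theta\leq z<n$, and the second term of $T$ is at least $-\int_1^\infty u\theta e^{-u}du\geq-n/e$. Lemma~\ref{lem:S} below gives $S\geq\pi/3$. Therefore
\begin{equation}\label{margin}
2\pi a\,e^{\pi n}f\geq\left(\frac{\pi^2}3-\frac{\pi^2}4-\frac1e\right)n>0 .
\end{equation}
By continuity, Eq.~(\ref{margin}) also holds for $z=n$.
\end{proof}

\begin{lemma}\label{lem:S}
For $0<z<n$, the quantity $S=2\pi e^{\pi n}R_3$ satisfies $S\geq\pi/3$.
\end{lemma}

\begin{proof}
The maximum of $\psi$ is $\psi_0=n(q_0-\tanh q_0)$, where $\cosh q_0=n/z$.

Suppose first that $\psi_0\leq\pi$. Then the first integral in Eq.~(\ref{S}) is nonnegative. Equation~(\ref{theta}) gives $\tan^2\theta\leq1/3$, that is, $\theta\leq\pi/6$. Hence $S\geq\pi/2-\pi/6=\pi/3$.

Now suppose that $\psi_0>\pi$. The integral in Eq.~(\ref{R3}) has $z$-derivative $-K_{in}(z)$ and equals $\pi/[2\cosh(\pi n/2)]$ at $z=0$. So
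\begin{equation}\label{SZ}
S=\frac\pi{1+e^{-\pi n}}-Z,\qquad Z=e^{\pi n/2}\int_0^zK_{in}(y)\,dy .
\end{equation}
Let $\vartheta(y)$ be a continuous argument of $I_{in}(y)$. The connection formula, the Wronskian and the product series for $I_{\pm in}$~\cite[10.27.4, 10.28.1, 10.31.3]{DLMF} give
\begin{equation}
K_{in}(y)=-\sqrt{\frac{\pi M(y)}{n\sinh\pi n}}\,\sin\vartheta(y),\qquad y\,\vartheta'(y)=\frac n{M(y)},
\end{equation}
where
\begin{equation}
M(y)=\frac{\pi n}{\sinh\pi n}|I_{in}(y)|^2=\sum_{k\geq0}\binom{2k}k\frac{(y/2)^{2k}}{\prod_{j=1}^k(j^2+n^2)}.
\end{equation}
The function $M$ is increasing. Replacing each $j^2+n^2$ by $n^2$ shows that $M(z)\leq n/\sqrt{n^2-z^2}$. We can now write
\begin{equation}
\int_0^zK_{in}(y)\,dy=\sqrt{\frac\pi{n^3\sinh\pi n}}\int_0^zyM(y)^{3/2}\,\frac{d\cos\vartheta}{dy}\,dy .
\end{equation}
The weight $yM^{3/2}$ increases from zero, so integration by parts bounds the modulus of the last integral by $2zM(z)^{3/2}$. Hence
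\begin{equation}\label{Z}
Z^2\leq\frac{8\pi}{1-e^{-2\pi n}}\,\frac{z^2}{(n^2-z^2)^{3/2}}
<\frac8{1-e^{-2\pi n}}\,\frac{q_0\cosh q_0-\sinh q_0}{\sinh^3q_0}.
\end{equation}
The second step uses $z=n/\cosh q_0$ and $\pi/n<q_0-\tanh q_0$.

The last fraction in Eq.~(\ref{Z}) is at most $1/3$, since $(q\cosh q-\sinh q)'=q\sinh q\leq(\sinh^3q)'/3$. If $n\geq1$, this gives $|Z|<1.65$, while the first term of Eq.~(\ref{SZ}) exceeds $3$. Thus $S>1.35>\pi/3$.

If $n<1$, then $q_0-\tanh q_0>\pi$, which forces $q_0>4$. It follows that
\begin{equation}
\frac1{1-e^{-2\pi n}}\leq1+\frac1{2\pi n}<1+\frac{q_0}{2\pi^2}<\frac{q_0}3 ,
\end{equation}
and Eq.~(\ref{Z}) gives
\begin{equation}
Z^2<\frac83\coth q_0\left(\frac{q_0}{\sinh q_0}\right)^2<\frac83\coth4\left(\frac4{\sinh4}\right)^2<\frac1{16}.
\end{equation}
Thus $S>\pi/2-1/4>\pi/3$.
\end{proof}

\subsubsection{Arbitrary gap and dimension}\label{app:end}

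We now prove Theorem~\ref{th:main}. For $t>0$ define
\begin{equation}
B(t)=\int d\omega\,e^{-t\omega^2}f(\omega).
\end{equation}
By Eqs.~(\ref{P}) and (\ref{gauss}), $tB(t)$ is $\partial_aP_3$ at $\Omega=0$, $\sigma^2=t$. For $m>0$, Lemma~\ref{lem:zero} gives $B(t)>0$ for every $t$, and Lemma~\ref{lem:rate} gives $f(\omega)>0$ for $\omega\geq0$. For $m=0$ we have $R_3=\tfrac12(e^{2\pi\omega/a}+1)^{-1}$, so $f$ is odd and positive for $\omega>0$, and $B=0$. This settles, for $D=3$, the statement about the rate and the case $\Omega=0$.

Let $\Omega>0$ and $c=2\sigma^2\Omega$. Then
\begin{equation}
\partial_aP_3=\sigma^2e^{-\sigma^2\Omega^2}\int d\omega\,e^{-\sigma^2\omega^2+c\omega}f(\omega).
\end{equation}
The difference $e^{c\omega}-e^{-c|\omega|}$ vanishes for $\omega<0$ and equals $2\sinh c\omega$ for $\omega>0$. The subtracted term is a positive superposition of Gaussians centered at zero,
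\begin{equation}
e^{-c|\omega|}=\frac c{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,e^{-c^2/4t}\,e^{-t\omega^2}.
\end{equation}
Consequently
\begin{equation}
\frac{e^{\sigma^2\Omega^2}}{\sigma^2}\,\partial_aP_3
=2\int_0^\infty d\omega\,e^{-\sigma^2\omega^2}\sinh(c\omega)f(\omega)
+\frac c{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,e^{-c^2/4t}B(\sigma^2+t).
\end{equation}
The first term is positive and the second is nonnegative, which completes the case $D=3$.

For $D\geq4$ we differentiate Eq.~(\ref{lift}) and its analogue for $R_D$. The effective mass $\sqrt{m^2+k^2}$ is positive for every $k\neq0$, so the integrands are strictly positive there for all $\Omega\geq0$.\qed

\end{document}
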